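# On the growth of Baumslag–Solitar groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $s_n$ be the number of elements of length $n$ in the Baumslag–Solitar group $BS(P,Q)$, for the standard generators. Suppose that neither of $P,Q$ divides the other, and that their greatest common divisor is large compared with the iterated logarithm of their ratio. We show that $s_n\sim c\lambda^n$ with $1\le c\le 4$. This determines the order of growth for a positive proportion of all Baumslag–Solitar groups.

**Contents**

1. Introduction and statement of results
2. Basic facts
3. Carries
4. Gluing normal forms
5. Words confined to a strip
6. Counting forbidden words
7. The asymptotic formula

## 1. Introduction and statement of results

Let $G=BS(P,Q)=\langle a,t\mid ta^Pt^{-1}=a^Q\rangle$ [1], and let $s_n$ be the number of elements of length $n$ with respect to $\{a,t\}$. Since $s_{i+j}\le s_is_j$, the growth rate $\lambda=\lim s_n^{1/n}$ exists and $s_n\ge\lambda^n$. One would like to know how large $s_n/\lambda^n$ is. The growth is *purely exponential* if this ratio is bounded.

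The growth series $\sum s_nz^n$ is known to be rational for the solvable groups $BS(1,Q)$ [2, 4] and for $BS(P,P)$ [7]. Finding the growth of the remaining groups is an old problem. When $P$ divides $Q$, the subgroup $\langle a\rangle$ has rational growth in $G$ [8], and geodesics can be found in polynomial time [6]. When $P$ does not divide $Q$ there are numerical estimates [12], but we know of no pair for which the order of magnitude of $s_n/\lambda^n$ has been determined. The general theorems on purely exponential growth [5, 13] require some negative curvature, and they do not apply to $G$, where $\langle a\rangle$ is commensurated.

The difficulty can be seen in $BS(2d,3d)$. The element $a^{6^kd}$ commutes with every word whose exponent sum in $t$ is $0$, as long as the exponent sums of its prefixes stay between $-k$ and $k$. A power of $a$ may thus be carried over an arbitrarily long distance at no cost, and then cancel. Whether a word is geodesic depends on letters which are far apart, and on how the powers of $2$ and $3$ divide the numbers being carried.

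### Purely exponential growth

**Theorem 1.1.** *There is an absolute constant $C_0$ with the following property. Suppose that $0<|P|<|Q|$, that $P$ does not divide $Q$, and that*
$$\gcd(P,Q)\ \ge\ C_0\log\bigl(2+\log|Q/P|\bigr).$$
*Then $s_is_j\le 4s_{i+j}$ for all $i,j$. In particular, $\lambda^n\le s_n\le4\lambda^n$ for all $n$.*

### Asymptotics

**Theorem 1.2.** *Under the same hypotheses, $s_n/\lambda^n$ converges to a limit $c\in[1,4]$.*

It follows that $s_{n+1}/s_n\to\lambda$, and that the growth series is equivalent to $c/(1-\lambda z)$ as $z\uparrow1/\lambda$.

**Corollary 1.3.** *If $p,q$ are coprime and $|p|,|q|\ge2$, then $BS(dp,dq)$ satisfies $s_n\sim c\lambda^n$ for all but finitely many $d$. The set of pairs $(P,Q)$ such that $s_n\sim c\lambda^n$ has positive lower density.*

For the second assertion, fix one large $d$ and let $(p,q)$ range over the coprime pairs with $p<q<2p$.

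These results do not solve the whole growth problem. We do not decide whether the growth series is rational, and the method says nothing about coprime parameters, for instance about $BS(2,3)$.

### The method

We count the shortest obstructions to being a normal form. Such a word differs from its normal form by a power of $a$ which is carried from one end to the other. This carry changes at a few places, and each change is expensive because $\gcd(P,Q)$ is large. Between two changes, the word is confined to a strip of the Bass–Serre tree. The main point is a balance between two estimates. The arithmetic one says that the carry can only change deep inside a strip if it changes many times nearby. The probabilistic one says that a word visits the vicinity of the boundary of a strip only a few times before leaving.

The second estimate is itself deduced from the scarcity of obstructions, so the proof is an induction on length. This kind of bootstrap is familiar from the lace expansion [3], and the counting in Section 4 is in the style of arguments used in pattern avoidance [11]. Describing geodesics by moving powers of $a$ along a Britton normal form is standard; see [6].

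Section 2 fixes notation, and Section 3 contains the arithmetic estimate. Sections 4 and 5 draw consequences from the induction hypothesis. The induction is closed in Section 6, which proves Theorem 1.1. Theorem 1.2 is proved in Section 7.

## 2. Basic facts

Write $d=\gcd(P,Q)$, $P=dp$, $Q=dq$, so that $p,q$ are coprime and $2\le|p|<|q|$. Set
$$\rho=q/p,\qquad \kappa=2+\lceil\log_2|\rho|\rceil .$$
The hypothesis of Theorem 1.1 lets us assume that $d/\log\kappa$, and hence $d$, exceeds any given absolute constant. The letter $C$ denotes absolute constants, which may change from line to line.

Words are over $\{a^{\pm1},t^{\pm1}\}$, and *reduced* means freely reduced. The *height* $h(u)$ of a word or an element is its exponent sum in $t$.

### Powers of $a$

Let $\ell(k)$ be the length of $a^k$ in $G$.

**Lemma 2.1.**

1. *A reduced word which contains $t^{\pm1}$ and represents a power of $a$ has length greater than $d$. Hence $\ell(k)\ge\min(|k|,d)$, and distinct reduced words of length at most $d/2$ represent distinct elements.*
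2. *$|k|\le2^{(\kappa-1)\ell(k)}$.*
3. *For $d$ large, there are at most $C2^{j/16}$ integers $k$ with $\ell(k)\le j$.*
4. *$s_j\ge2^{j/2}$.*

*Proof.* By Britton's lemma [9], a word as in (1) contains $t^{\pm1}a^kt^{\mp1}$ with $k$ a nonzero multiple of $d$.

Now let $u$ be a word of length at most $j$ representing $a^k$. Let $n_h$ be the exponent sum of the letters $a^{\pm1}$ of $u$ which follow a prefix of height $h$. The affine action $a:x\mapsto x+1$, $t:x\mapsto\rho x$ gives $k=\sum n_h\rho^h$. Thus $|k|\le j|\rho|^j$, which implies (2).

The natural map $G\to(\mathbf Z/d)\wr\mathbf Z$ shows that $d$ divides $n_h$ for $h\ne0$. So $k$ is determined by $n_0$ and by a vector of $\mathbf Z^{2j}$ with $\ell^1$-norm at most $j/d$. For $0<x<1$ there are at most $x^{-j/d}\bigl(\frac{1+x}{1-x}\bigr)^{2j}$ such vectors. Taking $x=1/d$ gives (3).

Finally, $t$ and $at$ generate a free monoid, so $\lambda\ge\sqrt2$. This gives (4). ∎

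### The tree

The Bass–Serre tree has vertex set $G/\langle a\rangle$, and $h$ is defined on vertices. A word $u$ traces a walk from the base vertex to $u\langle a\rangle$. The *track* of $u$ is the geodesic of the tree between these two vertices. If the walk leaves the track, it returns at the same vertex, and the subword read in between represents a power of $a$ and contains $t^{\pm1}$.

### Normal forms

Order the alphabet. The *normal form* of an element is the lexicographically first of its shortest representatives. Let $L$ be the set of normal forms and $L_n$ the set of those of length $n$, so that $|L_n|=s_n$. Subwords of normal forms are normal forms. The *weight* of a word is
$$\omega(u)=1/s_{|u|}.$$

A *forbidden word* is a reduced word which is not in $L$ but whose proper subwords all are. A reduced word belongs to $L$ if and only if it contains no forbidden word. A *loop* is a word of $L$ which contains $t^{\pm1}$ and represents a power of $a$. Let $\mathcal R$ be the set of all forbidden words and loops. By Lemma 2.1, every word of $\mathcal R$ is longer than $d/2$.

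## 3. Carries

### Strips

For $r\in\mathbf Q$, let $I(r)=\{h\in\mathbf Z: r\rho^{-h}\in\mathbf Z\}$. We have $I(0)=\mathbf Z$ and $I(r)\cap I(r')\subset I(r-r')$.

**Lemma 3.1.** *If $r\ne0$ and $x\in I(r)$, then $I(r)$ is a finite interval, and $2^{\operatorname{diam}I(r)}\le|r\rho^{-x}|$.*

*Proof.* For $i\ge0$, we have $x+i\in I(r)$ if and only if $q^i$ divides $r\rho^{-x}$, and $x-i\in I(r)$ if and only if $p^i$ does. The integers $p,q$ are coprime, and $|p|,|q|\ge2$. ∎

### The carry of a forbidden word

In the rest of this section, $w$ is a forbidden word which does not represent a power of $a$. Its track has $\nu\ge1$ edges, and its vertices have heights $h_0=0,h_1,\dots,h_\nu$. Singling out the last crossing of each of these edges, write
$$w=w_0\,t^{\varepsilon_1}w_1\cdots t^{\varepsilon_\nu}w_\nu ,$$
where $w_i$ represents a power $a^{k_i}$. Being a proper subword, $w_i$ is the normal form of $a^{k_i}$.

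Say that rationals $r_1,\dots,r_\nu$ are *admissible* if $h_{i-1},h_i\in I(r_i)$ for all $i$. Set $r_0=r_{\nu+1}=0$ and
$$k_i'=k_i+d\,(r_{i+1}-r_i)\,\rho^{-h_i}.$$
If both $b$ and $b\rho^{-\varepsilon}$ are integers, then $a^{db}t^{\varepsilon}=t^{\varepsilon}a^{db\rho^{-\varepsilon}}$. Hence
$$w=a^{k_0'}t^{\varepsilon_1}a^{k_1'}\cdots t^{\varepsilon_\nu}a^{k_\nu'}\quad\text{in }G.\tag{1}$$
Conversely, every expression of the form (1) comes from an admissible sequence. Indeed, the two prefixes which precede $t^{\varepsilon_i}$ lead to the same edge of the tree, so they differ by an element $a^{db}$ of the edge group, and one takes $r_i=b\rho^{h_{i-1}}$.

A *carry* is an admissible sequence with all $r_1,\dots,r_\nu$ nonzero and $\sum\ell(k_i')\le\sum\ell(k_i)$. An index $i$ with $r_{i+1}\ne r_i$ is a *change*.

**Lemma 3.2.** *The word $w$ has a carry with the following property: if $1\le i<j\le\nu$, if $r_i=r_j$, and if $h_i,\dots,h_{j-1}\in I(r_i)$, then $r_i=r_{i+1}=\dots=r_j$.*

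*Proof.* Decompose the normal form $w'$ of $w$ in the same way as $w$. This gives an admissible sequence with $\sum\ell(k_i')\le\sum\ell(k_i)$. Suppose some $r_i$ vanishes. Then the parts of $w$ and $w'$ before $t^{\varepsilon_i}$ are equal in $G$, and so are the parts after it. All four are in $L$, so $w=w'$, a contradiction. Thus carries exist.

Choose a carry with as few changes as possible, and let $i,j$ be as in the statement. The numbers $r_m-r_i$, for $i<m<j$, are admissible for the subword $w_it^{\varepsilon_{i+1}}\cdots w_{j-1}$. This subword is proper, hence geodesic, so
$$\sum_{m=i}^{j-1}\ell(k_m)\le\sum_{m=i}^{j-1}\ell(k_m').$$
Replacing $r_m$ by $r_i$ for $i<m<j$ therefore gives another carry. By minimality it is the same one. ∎

Fix such a carry, with changes $0=i_0<i_1<\dots<i_N=\nu$. We use the following notation.

- $R_j=r_{i_j}$ for $0\le j\le N$, and $R_{N+1}=0$. Note that $R_0=0$.
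- $x_j=h_{i_j}$, so that $R_{j+1}-R_j=E_j\rho^{x_j}$, where $E_j=(k'_{i_j}-k_{i_j})/d$ is a nonzero integer.
- $z_j=\ell(k_{i_j})+\ell(k'_{i_j})$ and $\mu_j=1+\lceil\log_2|E_j|\rceil$. By Lemma 2.1, $z_j\ge\ell(dE_j)\ge d$ and $\mu_j\le\kappa z_j$.
- $w=w_{i_0}u_1w_{i_1}\cdots u_Nw_{i_N}$. The word $u_j$ is the $j$-th *stretch*.

For $1\le j\le N$, the heights $h_{i_{j-1}},\dots,h_{i_j}$ of the $j$-th stretch lie in the finite interval $I(R_j)$. Let $g_j$ be their diameter. Let $D_j$ be the distance from $x_j$ to the nearer endpoint of $I(R_j)$. We put $D_0=\infty$.

### The arithmetic estimate

**Proposition 3.3.** *Let $\Pi=\prod_{j=0}^N256\,\kappa^3z_j$. Then $\prod_{j=1}^N2(1+D_j)\le\Pi$, and $g_j\le\Pi$ for every $j$.*

*Proof.* For $0\le j<k\le N+1$, let
$$Y(j,k)=(\mu_j+\dots+\mu_{k-1})+(g_{j+1}+\dots+g_{k-1}).$$

*Claim. If $(j,k)\ne(0,N+1)$ and $\kappa Y(j,k)<D_j$, then $\operatorname{diam}I(R_k)\le(\kappa-1)Y(j,k)$. In particular $k\le N$.*

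Write $Y=Y(j,k)$ and $x=x_{k-1}$. The heights $h_i$ with $i_j\le i\le i_{k-1}$ are within $Y$ of each other, so they lie in $I(R_j)$. The difference $\delta=R_k-R_j$ is nonzero. This follows from Lemma 3.2 if $j\ge1$ and $k\le N$; otherwise exactly one of $R_j,R_k$ is zero. We have $x\in I(R_j)\cap I(R_k)\subset I(\delta)$, and
$$|\delta\rho^{-x}|\le|\rho|^Y\sum_{i=j}^{k-1}|E_i|\le2^{(\kappa-1)Y}.$$
By Lemma 3.1, $I(\delta)$ has diameter at most $(\kappa-1)Y$. On the other hand, $I(R_j)$ contains every integer within distance $(\kappa-1)Y+1$ of $x$. The interval $I(R_k)$ therefore contains no integer at distance exactly $(\kappa-1)Y+1$ from $x$. Hence $I(R_k)\subset I(R_j)$, and so $I(R_k)\subset I(\delta)$. This proves the claim.

Taking $j=0$ gives $g_k\le(\kappa-1)Y(0,k)$ for $k\le N$. Thus $Y(0,k+1)\le\kappa Y(0,k)+\mu_k\le2\kappa\mu_kY(0,k)$. As $Y(0,1)=\mu_0$, we get $g_k\le\prod_{j=0}^N2\kappa\mu_j\le\Pi$.

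For an integer $s\ge0$, let $J_s$ be the set of $j\in\{1,\dots,N\}$ with $D_j>\kappa2^s$. Given $j\in J_s$, let $k(j)$ be the least $k\ge j$ with $Y(j,k+1)>2^s$. By the claim it exists and is at most $N$. For $j<i\le k(j)$, the claim gives $g_i\le\kappa2^s$ and $D_i\le\kappa2^s$, so $i\notin J_s$. The intervals $[j,k(j)]$, for $j\in J_s$, are therefore disjoint. Each of them satisfies
$$1\le\sum_{i=j}^{k(j)}\Bigl(\min(1,\mu_i2^{-s})+\min(1,g_i2^{-s})\,\mathbf 1_{g_i\le\kappa2^s}\Bigr).$$
Summing over $j\in J_s$ and then over $s$, we obtain
$$\sum_{s\ge0}|J_s|\le\sum_{i=1}^N\bigl((\log_2\mu_i+3)+(\log_2\kappa+3)\bigr).$$
If $j$ belongs to exactly $n_j$ of the sets $J_s$, then $D_j\le\kappa2^{n_j}$. Hence
$$\prod_{j=1}^N2(1+D_j)\le(4\kappa)^N\,2^{\sum n_j}\le\prod_{j=1}^N256\,\kappa^2\mu_j\le\Pi.\qquad∎$$

## 4. Gluing normal forms

### The induction hypothesis

We shall prove, by induction on $n$, that
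$$\sum_{w\in\mathcal R,\ |w|\le n}\frac{|w|^A}{s_{|w|-1}}\le\eta.\tag{$H_n$}$$
Here $A\ge1$ and $\eta>0$ are absolute constants. To explain how they are chosen, we recall an inequality from probability.

For a real random variable $X$, let $\mathcal Q(X;x)=\sup_y\mathbf P(y\le X\le y+x)$. The Kolmogorov–Rogozin inequality [10, Chapter 2] provides an absolute constant $C_1$ such that, for independent copies $X_1,\dots,X_m$ of $X$ and for $x'\ge x>0$,
$$\mathcal Q(X_1+\dots+X_m;x')\le\frac{C_1x'}{x\sqrt{m\,(1-\mathcal Q(X;x))}}.$$

Fix $m\ge14$ with $4.04\,C_1/\sqrt{2m/3}\le1/3$. Then fix an integer $\gamma\ge1$ such that $\beta=3^{\gamma+1}/4$ satisfies $\bigl(\frac{\beta+1}{\beta-2}\bigr)^m\le1.01$. Lemma 4.2 will produce an exponent $B$ depending only on $m$. We take $A=B+3$. Next, $\eta$ is taken small enough for finitely many inequalities below. Finally $d$ is taken large.

In this section and the next, we assume $(H_n)$, and all words have length at most $n$. No constant depends on $n$.

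### Approximate independence

**Lemma 4.1.**

1. *If $i+j\le n$, then $s_is_j\le4s_{i+j}$. The sequence $s_0,\dots,s_n$ is nondecreasing.*
2. *Cut a uniformly random word of $L_k$, $k\le n$, at prescribed places into at most $m$ nonempty blocks, with gaps of length $\gamma$ between consecutive blocks. The joint law of the blocks is at most $1.01$ times the law of independent uniformly random normal forms of the same lengths.*

*Proof.* We argue by induction on the total length. Let $e\in\{1,\gamma\}$ and $i+e+j\le n$. We count the triples $(u,c,v)$ with $u\in L_i$, $v\in L_j$ and $|c|=e$ such that $ucv$ is reduced but not in $L$.

Such a word contains a forbidden word $w$ which meets $c$. Given $w$, there are at most $|w|+e-1\le2|w|$ possible positions. Suppose that $w$ uses $i'$ letters of $u$ and $j'$ letters of $v$. By induction, the number of corresponding triples is at most
$$4^es_{i-i'}s_{j-j'}\le16\cdot4^e\,\frac{s_is_j}{s_{i'}s_{j'}}\le16^{e+1}\frac{s_is_j}{s_{|w|-1}}.$$
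By $(H_n)$, the total is at most $2\cdot16^{\gamma+1}\eta\,s_is_j\le s_is_j$.

Take $e=1$. For any $u,v$, at least two letters $c$ make $ucv$ reduced, so $s_{i+1+j}\ge s_is_j$. This gives (1), since $s_{j+1}\le4s_j$.

Take $e=\gamma$ and $i,j\ge1$. The number of reduced words of length $\gamma+2$ with prescribed first and last letters is within $1$ of $\beta$. Hence $s_{i+\gamma+j}\ge(\beta-2)s_is_j$. In (2), a given family of blocks can be completed in at most $\beta+1$ ways at each gap, and the assertion follows from the choice of $\gamma$. ∎

Two consequences of (1) will be used constantly: $\omega(uv)\le4\,\omega(u)\omega(v)$, and $\sum|w|^A\omega(w)\le\eta$, the sum being over the words of $\mathcal R$ of length at most $n$.

### Escaping downwards

**Lemma 4.2.** *There is an absolute integer $B$ with the following property. For every $D\ge1$ there are times $0<T_1<\dots<T_{14}=T(D)\le CD^B$ such that, if $T(D)\le n$, at most a proportion $1/200$ of the words of $L_{T(D)}$ have all their prefixes of lengths $T_1,\dots,T_{14}$ of height at least $-D$. The same holds with "at most $D$" in place of "at least $-D$".*

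*Proof.* Let $X_k$ be the height of a uniformly random word of $L_k$. Its law is symmetric, since the sphere of radius $k$ in $G$ is invariant under inversion.

Put $x_0=m\gamma$. In a random reduced word of length $k$, condition on the positions of the letters $t^{\pm1}$. The signs of the maximal powers of $t$ are then independent and uniform, and their number tends to infinity in probability with $k$. So there is an absolute $k_0\ge\gamma$ for which the height has concentration at most $1/3$ on intervals of length $x_0$. For $d\ge2k_0$, all reduced words of length $k_0$ are normal forms, and thus $\mathcal Q(X_{k_0};x_0)\le1/3$.

Suppose $\mathcal Q(X_k;x)\le1/3$ with $x\ge x_0$ and $k\ge k_0$, and let $k'=mk+(m-1)\gamma\le2mk$. Cut a word of length $k'$ into $m$ blocks of length $k$. The gaps contribute at most $x$ to the height in absolute value. If $k'\le n$, Lemma 4.1 and the Kolmogorov–Rogozin inequality give
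$$\mathcal Q(X_{k'};2x)\le1.01\cdot\frac{4C_1}{\sqrt{2m/3}}\le\frac13 .$$
Iterating, we find for each $x\ge1$ a length $k(x)\le Cx^{\log_2(2m)}$ such that $\mathbf P(|X_{k(x)}|\le x)\le1/3$, provided $k(x)\le n$. By symmetry, $\mathbf P(X_{k(x)}\ge-x)\le2/3$.

Now use $14$ blocks separated by gaps of length $\gamma$. The $i$-th block has length $k(D+T_{i-1}+\gamma)$ and ends at time $T_i$, with $T_0=0$. If the prefix of length $T_i$ has height at least $-D$, the $i$-th block has height at least $-(D+T_{i-1}+\gamma)$. This happens for all $i$ with probability at most $1.01\,(2/3)^{14}<1/200$. The time $T_{14}$ is bounded by a polynomial in $D$ whose degree depends only on $m$. The other direction is symmetric. ∎

## 5. Words confined to a strip

### Good words

A normal form may have very few extensions. We first isolate those which have many.

For a word $y$, let $c(y)=\sum\omega(y')$, summed over the nonempty words $y'$ with $yy'\in\mathcal R$ and $|yy'|\le n$. A nonempty word $y$ is *bad* if $c(y)>1/(300|y|^2)$. A word $u\in L$ is *good* if it has no bad suffix. Since $c(\emptyset)\le\eta$, a good word satisfies
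$$\sum_{y\text{ suffix of }u}c(y)\le\frac1{100},\tag{2}$$
the empty suffix included.

Bad words are scarce. Since $\omega(y)\omega(y')\le\omega(yy')$, we have
$$\sum_{y\text{ bad}}4(1+|y|)^B\omega(y)\le1200\cdot2^B\sum_{w\in\mathcal R,\ |w|\le n}|w|^{B+3}\omega(w)\le1200\cdot2^B\eta\le\frac12.\tag{3}$$

Let $W$ be a uniformly random word of $L_n$.

**Lemma 5.1.** *Let $u$ be good. Then $W$ begins with $u$ with probability at least $\omega(u)/4$. Conditionally on this event, a given word $y'$ immediately follows $u$ with probability at most $16\,\omega(y')$, and it occurs at a given later position with probability at most $64\,\omega(y')$.*

*Proof.* Let $j=n-|u|$. We show that $u$ has at least $s_j/4$ extensions in $L_n$, which is clear if $j=0$.

There are at least $2s_{j-1}\ge s_j/2$ reduced words $uxv$ with $x$ a letter and $v\in L_{j-1}$. If such a word is not in $L$, it contains a forbidden word $yy'$, where $y$ is a suffix of $u$ and $y'$ is a nonempty prefix of $xv$. Each $y'$ accounts for at most $s_{j-|y'|}\le4\,\omega(y')s_j$ words. By (2), fewer than $s_j/4$ words are lost.

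The first assertion follows from $s_n\le s_{|u|}s_j$, and the others from Lemma 4.1(1). ∎

### Visits to the boundary

**Proposition 5.2.** *Let $I$ be a finite interval of integers, let $x\in\mathbf Z$, and let $D\ge1$. Consider the words $u\in L$ such that $x+h$ takes values in $I$ along the track of $u$, and $x+h(u)$ is within distance $D$ of an endpoint of $I$. Their total weight is at most $CD^B$.*

The bound does not depend on the length of $I$.

*Proof.* By symmetry, it suffices to bound the weight of the set $\mathcal U(x,D)$ of words $u\in L$ such that $x+h\ge0$ along the track of $u$, and $x+h(u)\le D$.

We first consider good words. Call *visit* a prefix of $W$ which is good and belongs to $\mathcal U(x,D)$. Let $T=T(D)$. Condition on $W$ beginning with a given visit $u$. We claim that a visit $\tilde u$ of length at least $|u|+T$ exists with probability at most $1/2$.

Suppose $\tilde u$ exists, and look at its prefixes of lengths $|u|+T_i$. If they all end on the track of $\tilde u$, then the word formed by the $T$ letters following $u$ has height at least $-D$ at all times $T_i$. By Lemmas 4.2 and 5.1, this has probability at most $16/200$.

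Otherwise, one of the $14$ letters in positions $|u|+T_i$ belongs to a loop occurring in $W$. Loops which start inside $u$ contribute at most $16/100$, by (2). Loops which start after $u$ contribute at most $14\cdot64\sum_{w}|w|\,\omega(w)\le896\,\eta$, the sum being over loops. This proves the claim.

Select the first visit, then the first one which is at least $T$ letters longer, and so on. Whether a prefix is selected depends only on that prefix. The expected number of selected visits is thus at most $2$, and the expected number of visits is at most $2T$. By Lemma 5.1, the good words of $\mathcal U(x,D)$ have total weight at most $8T(D)$.

Now let $u\in\mathcal U(x,D)$ be arbitrary. Removing bad suffixes one after the other, write $u=u_0y_1\cdots y_k$ with $u_0$ good, the $y_i$ bad, and $k\ge0$. Let $v=\sum|y_i|$. The track of $u_0$ lies in the $v$-neighbourhood of the track of $u$, so $u_0\in\mathcal U(x+v,D+2v)$. By (3), the total weight of $\mathcal U(x,D)$ is at most
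$$\sum_{k\ge0}\ \sum_{y_1,\dots,y_k}8T(D+2v)\prod_i4\,\omega(y_i)\le CD^B\sum_{k\ge0}\Bigl(\sum_{y\text{ bad}}4(1+|y|)^B\omega(y)\Bigr)^k\le CD^B.\qquad∎$$

### Time spent in a strip

**Proposition 5.3.** *For $K\ge1$, we have $\sum|u|^A\omega(u)\le CK^{2B(A+1)}$, where the sum is over the words $u\in L$ such that the heights along the track of $u$ have diameter at most $K$.*

*Proof.* Each $L_k$ has total weight $1$, so the lengths $k<K^{2B}$ contribute at most $K^{2B(A+1)}$. Let $k\ge K^{2B}$ and $M=k^{1/2B}$.

By Lemma 2.1(3,4), the loops of length at least $M$ have total weight at most $C2^{-M/4}$. By Lemma 4.1(1), the words of $L_k$ containing such a loop have total weight at most $Ck2^{-M/4}$.

For the other words under consideration, the heights of all prefixes lie in an interval of diameter at most $K+M\le2M$. Cut such a word into $\lfloor k/T\rfloor$ segments of length $T=T(2M)\le C\sqrt k$, and a remainder. In each segment all prefixes have height at least $-2M$. By Lemmas 4.1(1) and 4.2, these words have total weight at most $(4/200)^{\lfloor k/T\rfloor}$.

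Both bounds, multiplied by $k^A$, have a sum over $k$ which is at most an absolute constant. ∎

## 6. Counting forbidden words

**Proposition 6.1.** *If $d/\log\kappa$ is larger than a suitable absolute constant, then $(H_n)$ holds for every $n$.*

*Proof.* The sum in $(H_n)$ is empty for $n\le d/2$. We assume $(H_n)$, and we estimate the whole sum in $(H_{n+1})$.

*Words representing a power of $a$.* A loop is determined by the element it represents. A forbidden word is determined by the element it represents and its last letter, because the rest of it is a normal form. By Lemma 2.1, the words of $\mathcal R$ which represent a power of $a$ contribute at most
$$C\sum_{j>d/2}j^A\,2^{j/16}\,2^{-(j-1)/2}.$$
This is less than $\eta/2$ for $d$ large.

*The other forbidden words.* Let $w$ be such a word, with $|w|\le n+1$. Choose a carry as in Lemma 3.2, and use the notation of Section 3. Let
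$$M=\sum_{j=0}^N\ell(k_{i_j}),\qquad Z=\sum_{j=0}^Nz_j .$$
Since $k_i'=k_i$ when $i$ is not a change, the definition of a carry gives $M\ge Z/2>0$. In particular the stretches are proper subwords of $w$. They belong to $L$ and have length at most $n$.

We have $|w|-1=(M-1)+\sum|u_j|\le n$. Lemmas 4.1(1) and 2.1(4) therefore give
$$\frac1{s_{|w|-1}}\le2\cdot4^N\,2^{-Z/4}\prod_{j=1}^N\omega(u_j).$$
If $u_{j_*}$ is a longest stretch, then $|w|\le(Z+N)|u_{j_*}|\le\Pi\,|u_{j_*}|$.

Let $\sigma_j\ge0$ be the least integer with $D_j<2^{\sigma_j}$. By Proposition 3.3, $2^{\sigma_1+\dots+\sigma_N}\le\Pi$.

Now fix the following data: the number $N$, the pairs $(k_{i_j},k'_{i_j})$ for $0\le j\le N$, the numbers $\sigma_j$, and the index $j_*$. The pairs determine $Z$, $\Pi$ and the $E_j$. The word $w$ is determined by these data and its stretches.

Once $u_1,\dots,u_{j-1}$ are given, we know $x_0,\dots,x_{j-1}$, hence $R_j$. Along the track of $u_j$, the function $x_{j-1}+h$ takes values in $I(R_j)$, and it ends within distance $2^{\sigma_j}$ of an endpoint. For $j\ne j_*$, Proposition 5.2 shows that the possible words $u_j$ have total weight at most $C2^{B\sigma_j}$. For $j=j_*$ we use $g_j\le\Pi$ and Proposition 5.3, which bounds the sum of $|u_j|^A\omega(u_j)$ by $C\,\Pi^{2B(A+1)}$.

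These bounds do not depend on the earlier stretches, so we may sum over $u_N$, then over $u_{N-1}$, and so on. As $\Pi\ge256^N$, the words $w$ with the given data contribute at most $\Pi^C2^{-Z/4}$.

For given pairs, there are at most $2^N\Pi$ sequences $(\sigma_j)$ and $N$ values of $j_*$. This only changes $C$. Both $\Pi$ and $2^{-Z/4}$ are products over $j$, so the total contribution is at most $\sum_{N\ge1}\xi^{N+1}$, where
$$\xi=\sum_{(k,k')}(256\,\kappa^3z)^C\,2^{-z/4},\qquad z=\ell(k)+\ell(k'),$$
and the sum is over the pairs of integers with $z\ge d$. By Lemma 2.1(3),
$$\xi\le\kappa^{3C}\,\sup_{z\ge d}\bigl((256z)^C2^{-z/8}\bigr)\Bigl(\sum_{k\in\mathbf Z}2^{-\ell(k)/8}\Bigr)^2\le C'\kappa^{3C}2^{-d/16},$$
with $C'$ absolute. If $d/\log\kappa$ is large enough, then $\sum_{N\ge1}\xi^{N+1}\le\eta/2$. This proves $(H_{n+1})$. ∎

*Proof of Theorem 1.1.* For $C_0$ large, Proposition 6.1 applies, so Lemma 4.1(1) holds for all $i,j$. The sequence $s_n/4$ is then supermultiplicative, and $s_n/4\le\lambda^n$ by Fekete's lemma. ∎

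## 7. The asymptotic formula

We keep the hypotheses of Theorem 1.1. Lemma 4.1 now holds for all lengths, and $\sum_{w\in\mathcal R}|w|\,\omega(w)$ is finite. We compare spheres of different radii by exchanging the tails of two normal forms at a place where they agree.

**Proposition 7.1.** *For every $\epsilon>0$ there is an integer $n_0$ such that, for all $i,j,i',j'\ge0$,*
$$(1-\epsilon)\,s_{i+n_0+j}\,s_{i'+n_0+j'}\le s_{i+n_0+j'}\,s_{i'+n_0+j}.$$

*Proof.* Let $b\ge1$. Consider $100s_b$ *slots* of length $b$, separated from one another and from both ends by $2\gamma+1$ letters. Let $n_b$ be the total length of this pattern.

Take two independent uniformly random words of $L_{n_b}$, and let $X$ be the number of slots in which they agree. The Cauchy–Schwarz inequality gives $\mathbf EX\ge100$. By Lemma 4.1(2), the law of the content of one slot, or of two slots, is at most $1.01$ times the uniform law. Hence $\mathbf EX\le101$ and $\mathbf EX(X-1)\le10100$. It follows that
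$$\mathbf P(X>0)\ge\frac{(\mathbf EX)^2}{\mathbf EX^2}>\frac{49}{50}.$$

Let $n_0=Mn_b$, and let $W\in L_{i+n_0+j}$ and $W'\in L_{i'+n_0+j'}$ be independent and uniform. Lay $M$ consecutive copies of the pattern on the middle $n_0$ letters of each word. By Lemma 4.1(1), the probability that $W$ and $W'$ agree in no slot is at most $16^{M+1}50^{-M}$. Fix $M$, independently of $b$, so that this is less than $\epsilon/2$.

If the words agree in some slot, write $W=uyv$ and $W'=u'yv'$, where $y$ is the content of the first such slot. Replace them by $uyv'$ and $u'yv$. This operation is injective, since the first slot of agreement is unchanged. It remains to see that the new words are usually normal forms.

The word $uyv'$ is reduced, and both $uy$ and $yv'$ are in $L$. If $uyv'\notin L$, it therefore contains a forbidden word $w=u_1yv_1$, with $u_1$ a suffix of $u$ and $v_1$ a prefix of $v'$. Fix the slot, the word $w$, and the position of $y$ in $w$. By Lemma 4.1(1), the probability that $W$ contains $u_1y$ and $W'$ contains $yv_1$ at the prescribed places is at most
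$$4^6\,\omega(u_1)\,\omega(y)^2\,\omega(v_1)\le4^6\,\omega(w)/s_b .$$
The same holds for $u'yv$. There are $100Ms_b$ slots, so the operation fails to give two normal forms with probability at most
$$200\cdot4^6M\sum_{w\in\mathcal R,\ |w|>b}|w|\,\omega(w).$$
This is less than $\epsilon/2$ for $b$ large. ∎

*Proof of Theorem 1.2.* Let $\alpha_n=\log(s_n/\lambda^n)$, a bounded sequence by Theorem 1.1. Given $\epsilon\in(0,1)$, take $n_0$ as in Proposition 7.1 and put $\epsilon'=-\log(1-\epsilon)$. Applying the proposition with $j=k$ and $j'=0$ gives
$$\alpha_{x+k}-\alpha_x\le\alpha_{y+k}-\alpha_y+\epsilon'\qquad\text{for all }x,y\ge n_0\text{ and }k\ge1.$$
Exchanging $x$ and $y$, we see that the two differences are within $\epsilon'$ of each other.

Average over $y=n_0,\ n_0+k,\ \dots,\ n_0+(l-1)k$. The average of $\alpha_{y+k}-\alpha_y$ tends to $0$ as $l\to\infty$, because the sum telescopes and $(\alpha_n)$ is bounded. Hence $|\alpha_{x+k}-\alpha_x|\le\epsilon'$ for all $x\ge n_0$ and all $k$. So $(\alpha_n)$ is a Cauchy sequence, and its limit lies in $[0,\log4]$ by Theorem 1.1. ∎
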